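\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\begin{frontmatter}

\title{Limiting Neutrino and Electron Velocities using Electroweak Parity Violation and Spin-Precession Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best present limits on superluminal neutrino and electron velocities, $\delta_\nu \lesssim 10^{-22}$ and $\delta_e \lesssim 5\times10^{-21}$, come from reaction thresholds. I derive stronger limits from a low-energy effect. Standard Model running passes an anomalous lepton velocity to the $W$ boson and from there to the left-handed quarks. The resulting velocity difference between quark chiralities couples the nucleon spin to our motion through the preferred frame, taken to be that of the microwave background. I bound this effect from below at leading-logarithmic order and compare it with published K--$^3$He comagnetometer data. If the leptons share one velocity at the Planck scale and all other fields share another, then $|\delta_\nu|,|\delta_e| < 3\times10^{-26}$. This holds for either sign, and it improves the KM3NeT neutrino limit by nearly four orders of magnitude and the Crab flare electron limit by five. If the neutrino and electron velocities are independent, adding spin-pendulum data limits both simultaneously to $2\times10^{-24}$. If only the electroweak gauge bosons have a different velocity, the limit is $3\times10^{-27}$. Unlike threshold limits, these results can be evaded by tuning coefficients in other sectors. A lepton velocity excess at the KM3NeT limit would require a cancellation to about one part in $10^4$.
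\end{abstract}
\end{frontmatter}

\section{Introduction}

The simplest form of Lorentz invariance violation (LIV) gives each particle its own maximum attainable velocity (MAV) in a preferred frame \cite{co99}. It corresponds to the isotropic dimension-4 operators of the standard model extension (SME) \cite{ck98}. We write $\delta_\nu=v_\nu-1$ and $\delta_e=v_e-1$, with the low-energy velocity of light set to one, and $\delta_{\nu e}=\delta_\nu-\delta_e$.

Stecker \cite{st14} obtained $\delta_{\nu e}\lesssim5.6\times10^{-19}$ from the survival of PeV neutrinos against pair emission, $\nu\to\nu e^+e^-$ \cite{cg11}. He also obtained $\delta_e\lesssim5\times10^{-21}$ from the 2010 Crab Nebula flare, and combined the two into a limit on $\delta_\nu$. A spectral analysis then lowered the first number to $5.2\times10^{-21}$ \cite{ss14}. The 220 PeV event KM3-230213A \cite{km25a} now gives $\delta_\nu<2.1\times10^{-22}$ in our convention, for a path of 1 Mpc and an electron that is not superluminal \cite{km25b}. Related analyses, including cosmological propagation, are given in Refs.~\cite{sa25,uhe25}. Little room remains for this method, because at 220 PeV pair emission is closed for $\delta_{\nu e}<2m_e^2/E^2\simeq10^{-23}$.

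Progress on the electron has been slower. The PeV photons from the Crab Nebula test $\delta_e$ near $10^{-20}$ \cite{lh21,lm22}, and air showers test the velocity of light relative to matter at a similar level \cite{dnr}. The absence of cosmogenic photons reaches about $10^{-21}$ if the highest-energy cosmic rays include protons \cite{au22}.

Here we use the fact that loops mix the MAVs of different fields \cite{cn83,klp02,cm09}. Several earlier ideas enter. Gagnon and Moore \cite{gm04} expressed the MAV of a particle through its parton content and applied this to cosmic-ray thresholds. Giudice, Sibiryakov and Strumia \cite{gss12} computed the transfer of a neutrino velocity to the electron. Mocioiu and Pospelov \cite{mp02} used loop-induced spin couplings to limit dimension-3, CPT-odd neutrino operators. Spin experiments and the motion of the Earth have been used to limit dimension-5 operators \cite{suv02,mp03}. Crivellin, Kirk and Schreck \cite{cks21} used $SU(2)$ invariance to carry electron limits over to neutrinos.

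The new step is to follow a dimension-4 lepton velocity through the $W$ boson into a velocity difference between left- and right-handed quarks, and from there into the energy of a polarized nucleus. Section 2 derives this effect and Section 3 gives the limits.

\section{Velocity Mixing and the Nuclear Spin}

\subsection{Running of the Velocities}

To first order in LIV we take
\begin{equation}
{\cal L}={\cal L}_{\rm SM}-\sum_a\delta_a\,u_\mu u_\nu\,\Theta_a^{\mu\nu}.
\label{lag}
\end{equation}
Here $\Theta_a^{\mu\nu}$ is the symmetric traceless energy-momentum tensor of the gauge multiplet $a$, and $u$ is the four-velocity of the cosmic microwave background (CMB) frame. In that frame a free massless quantum of $a$ has velocity $1+\delta_a$. Only differences of the $\delta_a$ are observable.

We denote each $\delta_a$ by the name of its field: $L$ and $R$ for the lepton doublets and singlets, $Q,U,D$ for the first-generation quarks, $H$ for the Higgs doublet, and $B,W,G$ for the gauge fields. A bar denotes an average over generations. At the weak scale the photon has $\delta_\gamma=B\cos^2\theta_W+W\sin^2\theta_W$, and
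\begin{equation}
\delta_\nu=L-\delta_\gamma,\qquad \delta_e=\tfrac12(L+R)-\delta_\gamma ,
\label{dict}
\end{equation}
where the electron velocity is averaged over helicity. Thus $\delta_\nu$ and $\delta_e$ are independent parameters. We assume that eq.~(\ref{lag}) holds up to a scale $\Lambda\le M_{\rm Pl}=1.22\times10^{19}$ GeV, at which the coefficients are independent of generation.

The $\Theta_a$ are the twist-two operators whose matrix elements are the parton momentum fractions $x_a$. Let $\gamma_{ab}$ be the fraction of the momentum of $a$ that passes to $b$ per unit $\ln\mu$. Then $dx_b/d\ln\mu=\sum_a(x_a\gamma_{ab}-x_b\gamma_{ba})$. The physical velocity shift $\sum_a\delta_ax_a$ cannot depend on $\mu$. With a dot denoting the derivative with respect to $s=\ln(\Lambda/\mu)$, this requires
\begin{equation}
\dot\delta_a=\sum_b\gamma_{ab}\,(\delta_b-\delta_a).
\label{rg}
\end{equation}

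Let $a_i=\alpha_i/4\pi$, with $i=1,2,3$ for hypercharge, weak isospin and color. The splitting probability per unit $\ln\mu$ is $4a_iP(x)\,dx$, where $P$ is a standard splitting function \cite{ap77,cht17}. For a gauge boson $V$ coupled to a Weyl multiplet $f$ or a complex scalar $\phi$, with Casimir $C$ and Dynkin index $I$, we have
\begin{equation}
\begin{aligned}
\gamma_{fV}&=4a_iC\int_0^1[1+(1-x)^2]\,dx=\tfrac{16}{3}Ca_i,\\
\gamma_{Vf}&=4a_iI\int_0^1x[x^2+(1-x)^2]\,dx=\tfrac43Ia_i,\\
\gamma_{\phi V}&=4a_iC\int_0^12(1-x)\,dx=4Ca_i,\\
\gamma_{V\phi}&=4a_iI\int_0^12x^2(1-x)\,dx=\tfrac23Ia_i .
\end{aligned}
\end{equation}
For hypercharge, $C=Y^2$ and $I=\sum Y^2$, with $Y=-1$ for the lepton singlet. As a check, in QED these rates make the electron--photon velocity difference run as $\alpha^3$, which is the known result \cite{klp02}. In the Standard Model they give
\begin{equation}
\begin{aligned}
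\dot L&=4a_2(W-L)+\tfrac43a_1(B-L),\\
\dot R&=\tfrac{16}{3}a_1(B-R),\\
\dot Q&=\tfrac{64}{9}a_3(G-Q)+4a_2(W-Q)+\tfrac{4}{27}a_1(B-Q),\\
\dot U&=\tfrac{64}{9}a_3(G-U)+\tfrac{64}{27}a_1(B-U),\\
\dot D&=\tfrac{64}{9}a_3(G-D)+\tfrac{16}{27}a_1(B-D),\\
\dot H&=3a_2(W-H)+a_1(B-H)+\text{top terms},\\
\dot W&=a_2\left[2L+6\bar Q+\tfrac13H-\tfrac{25}{3}W\right],\\
\dot B&=a_1\left[2L+4R+\tfrac23\bar Q+\tfrac{16}{3}\bar U+\tfrac43\bar D+\tfrac13H-\tfrac{41}{3}B\right],\\
\dot G&=a_3\left[4\bar Q+2\bar U+2\bar D-8G\right].
\end{aligned}
\label{system}
\end{equation}
We call the quarks, the gluon and the Higgs field together the \emph{quark block}. The top Yukawa coupling adds positive rates between $H$ and the third-generation quarks. These act inside the quark block, and our bounds hold whatever their size. The other Yukawa couplings and quark mixing are neglected.

Since $\gamma_{ab}\ge0$, the evolution matrix of eq.~(\ref{rg}) has non-negative entries and unit row sums. This has two consequences.

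(a) Every $\delta_a(s)$ is a weighted mean of the values at $\Lambda$. The same is true of $\delta_\gamma$ and of the running below $M_Z$. Hence $|\delta_\nu|$ and $|\delta_e|$ cannot exceed the \emph{spread}, that is, the largest minus the smallest of the values at $\Lambda$.

(b) If functions $z_a$ satisfy $z_a(0)\ge\delta_a(0)$ and $\dot z_a\ge\sum_b\gamma_{ab}(z_b-z_a)$, then $\delta_a(s)\le z_a(s)$.

\subsection{The Spin Signal}

For a fermion whose chiralities have coefficients $\delta_{fL}$ and $\delta_{fR}$, eq.~(\ref{lag}) contains the term $\frac12(\delta_{fL}-\delta_{fR})u_\mu u_\nu\Theta_{5f}^{\mu\nu}$, with $\Theta_{5f}=\Theta_{fR}-\Theta_{fL}$. Consider a spin-$\frac12$ state of mass $M$ and unit spin vector $S^\mu$, normalized to $2p^0$. The matrix element is a moment of the polarized parton distributions,
\begin{equation}
\langle\Theta_{5f}^{\mu\nu}\rangle=h_fM(S^\mu p^\nu+S^\nu p^\mu),\qquad
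h_f=\int_0^1x\,(\Delta f-\Delta\bar f)\,dx .
\end{equation}
A laboratory moving with velocity $\bm w$ through the CMB has $u\simeq(1,-\bm w)$. A particle at rest in it therefore has the energy shift
\begin{equation}
\Delta E=-\bm b\cdot\bm\sigma,\qquad
\bm b=\tfrac12M\bm w\sum_fh_f\,(\delta_{fL}-\delta_{fR}).
\label{spin}
\end{equation}
This is of first order in $w\sim10^{-3}$ and is proportional to the full rest mass, which explains the sensitivity of the method.

For the electron, $h_e=1$. For the proton, fits to polarized deep-inelastic data give valence moments $h_u\simeq0.15$ and $h_d\simeq-0.04$ at $\mu=2$ GeV \cite{bb10}. We allow the ranges
\begin{equation}
0.14\le h_u\le0.17,\qquad -0.05\le h_d\le-0.025,
\label{box}
\end{equation}
and neglect the quark--antiquark asymmetries of heavier flavors. For the neutron, $h_u$ and $h_d$ are interchanged.

The gluon cancels from $Q-U$ and $Q-D$, so below $M_Z$ these differences renormalize multiplicatively. With $\alpha_s=0.118$, $0.225$ and $0.30$ at $M_Z$, $m_b$ and 2 GeV, the factor is
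\[
(0.118/0.225)^{32/69}(0.225/0.30)^{32/75}\simeq0.65 .
\]

For $^3$He we have $\bm b_{\rm He}=P_n\bm b_n+2P_p\bm b_p$, with $P_n=0.87$ and $P_p=-0.027$ \cite{fr90,br10}. Equation (\ref{spin}) then gives
\begin{equation}
\bm b_{\rm He}=\tfrac12M_N\,\bm w\,A\,N(M_Z),\qquad N\equiv(Q-D)+r\,(U-D),
\label{he}
\end{equation}
where $M_N$ is the nucleon mass and
\[
A=0.65\,(P_n+2P_p)(h_u+h_d),\qquad
r=-\frac{P_nh_d+2P_ph_u}{(P_n+2P_p)(h_u+h_d)} .
\]
The ranges (\ref{box}) give $0.26\le r\le0.70$. All that we shall use is
\begin{equation}
A\ge0.047,\qquad \tfrac14\le r\le\tfrac34 .
\label{Ar}
\end{equation}

\subsection{Size of the Induced Quark Splitting}

From eqs.~(\ref{system}) we find $\dot N=-kN+J$, where $k=\frac{64}{9}a_3+\frac{16}{27}a_1$ and
\begin{equation}
J=4a_2(W-Q)+\tfrac49a_1\left[(4r-1)B+Q-4rU\right].
\end{equation}
Let $s_Z=\ln(\Lambda/M_Z)$. If the quarks have a common velocity at $\Lambda$, then
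\begin{equation}
N(M_Z)=\int_0^{s_Z}K(s)J(s)\,ds,\qquad K(s)=\exp\Big(-\int_s^{s_Z}k\,ds'\Big).
\label{N}
\end{equation}

The one-loop couplings are $\alpha_i^{-1}(\mu)=\alpha_i^{-1}(M_Z)-(b_i/2\pi)\ln(\mu/M_Z)$, with $b_i=(\frac{41}{6},-\frac{19}{6},-7)$ and $\alpha_i^{-1}(M_Z)=(98.4,\,29.6,\,8.47)$. At $M_{\rm Pl}$ the inverse couplings are $(55.5,\,49.5,\,52.4)$. Define
\begin{equation}
t_i(s)=\int_0^sa_i\,ds',\qquad T_i=t_i(s_Z)=\frac{1}{2b_i}\ln\frac{\alpha_i(\Lambda)}{\alpha_i(M_Z)} .
\end{equation}
The ratios of the couplings are monotonic in $\mu$, so for all $\Lambda\le M_{\rm Pl}$
\begin{equation}
\tfrac{3}{10}a_2\le a_1\le a_2,\qquad a_3\ge\tfrac{15}{16}a_2,\qquad t_2\le0.082 .
\label{ratios}
\end{equation}
It follows that
\begin{equation}
K_0\,e^{20t_2/3}\le K\le1,\qquad K_0=\exp\left(-\tfrac{64}{9}T_3-\tfrac{16}{27}T_1\right).
\label{K}
\end{equation}
If all the $\delta_a$ are non-negative and those of the quark block are at most $z$, eq.~(\ref{Ar}) gives
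\begin{equation}
4a_2W-\left(4a_2+\tfrac43a_1\right)z\ \le\ J\ \le\ 4a_2W+\tfrac49a_1(2B+z).
\label{J}
\end{equation}

The equations are linear, so we treat three unit boundary conditions. In each case the coefficients not named vanish at $\Lambda$. We call the resulting values of $N(M_Z)$ respectively $N_L$, $N_R$ and $N_V$.

\medskip\noindent\emph{(1) $L=1$ at $\Lambda$.} At lowest order in the $SU(2)$ coupling, $W\simeq2t_2$ and $N\simeq Q\simeq4t_2^2$. To include all the leading logarithms we first show that
\begin{equation}
L\le1,\quad W\le2t_2,\quad B\le2t_1,\quad R\le\tfrac{16}{3}t_1^2,\quad
\text{quark block}\le z=\tfrac{25}{6}t_2^2 .
\label{superL}
\end{equation}
We check condition (b) for these functions. It is immediate for $L$ and $R$. In the quark block the internal rates drop out. The remaining terms are at most $8a_2t_2+\frac{8}{27}a_1t_1$ for the doublets, $6a_2t_2+2a_1t_1$ for $H$, and $\frac{128}{27}a_1t_1$ for the singlets. None of these exceeds $\dot z=\frac{25}{3}a_2t_2$. For $W$ and $B$ the condition reads
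\[
\tfrac{19}{3}z\le\tfrac{50}{3}t_2,\qquad \tfrac{64}{3}t_1^2+\tfrac{23}{3}z\le\tfrac{82}{3}t_1 .
\]
By eq.~(\ref{ratios}) the left sides are at most $2.2\,t_2$ and $11\,t_1$. This proves eq.~(\ref{superL}).

Positivity gives $\dot L\ge-\frac{16}{3}a_2L$ and $\dot W\ge a_2(2L-\frac{25}{3}W)$. Hence
\begin{equation}
L\ge e^{-16t_2/3},\qquad
W\ge\tfrac23\left(e^{-16t_2/3}-e^{-25t_2/3}\right)\ge2t_2\,e^{-41t_2/6},
\label{subL}
\end{equation}
where the last step uses $\sinh y\ge y$. Equation (\ref{J}) now gives
\[
J\ge a_2\left[8t_2e^{-41t_2/6}-\tfrac{200}{9}t_2^2\right],
\]
which is non-negative for $t_2\le0.082$. We may therefore insert the lower bound on $K$ into eq.~(\ref{N}):
\begin{equation}
\begin{aligned}
N_L&\ge K_0\int_0^{T_2}\left[8t\,e^{-t/6}-\tfrac{200}{9}t^2e^{20t/3}\right]dt\\
&\ge K_0T_2^2\left[4e^{-T_2/6}-\tfrac{200}{27}T_2\,e^{20T_2/3}\right]\ \ge\ 2.89\,K_0T_2^2 .
\end{aligned}
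\label{NL}
\end{equation}

\medskip\noindent\emph{(2) $R=1$ at $\Lambda$.} In this case
\begin{equation}
e^{-16t_1/3}\le R\le1,\qquad B\le4t_1,\qquad \text{all others}\le z=\tfrac{128}{27}t_1^2 .
\label{superR}
\end{equation}
The lower bound follows from positivity. For the upper bounds, the largest rate from any of the other fields to $B$ is $\frac{64}{27}a_1$, and $\frac{64}{27}a_1\cdot4t_1=\dot z$. Condition (b) for $B$ is $29z\le164\,t_1$, which holds. Using $W\le z$, $a_2\le\frac{10}{3}a_1$ and $K\le1$ in eqs.~(\ref{N}) and (\ref{J}), we obtain
\begin{equation}
-23.2\,T_1^3\ \le\ N_R\ \le\ \tfrac{16}{9}T_1^2+21.8\,T_1^3 .
\label{NR}
\end{equation}

\medskip\noindent\emph{(3) $W=B=1$ at $\Lambda$.} All coefficients are at most one. The total rate from any member of the quark block to $W$ and $B$ is at most $\frac{25}{6}a_2$, so we may take $z=\frac{25}{6}t_2$. Also $W\ge e^{-25t_2/3}$. Thus $J\ge a_2[4e^{-25t_2/3}-\frac{200}{9}t_2]$, which is positive for $t_2\le0.082$, and
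\begin{equation}
N_V\ge K_0T_2\left[4e^{-5T_2/6}-\tfrac{100}{9}T_2\,e^{20T_2/3}\right]\ge2.16\,K_0T_2 .
\label{NV}
\end{equation}

\medskip
For $\Lambda=M_{\rm Pl}$, with the $T_i$ and $K_0$ listed in Table~\ref{tab}, these bounds become
\begin{equation}
\begin{gathered}
N_L\ge7.3\times10^{-3},\qquad N_L+N_R\ge5.6\times10^{-3},\qquad N_V\ge0.067,\\
-0.24\le\epsilon\equiv N_R/N_L\le0.65 .
\end{gathered}
\label{numbers}
\end{equation}

\section{Limits on Neutrino and Electron Velocities}

\subsection{The Laboratory Constraints}

Heckel et al.\ \cite{he08} searched with a spin pendulum for an electron energy $-B_e\,\bm\sigma\cdot\bm w$, with $\bm w$ the velocity relative to the CMB. They found $|B_e|\le1.2\times10^{-19}$ eV. We treat this as a $1\sigma$ limit and double it. By eq.~(\ref{spin}), $B_e=\frac12m_e(\delta_{eL}-\delta_{eR})$. Allowing for 4\% of QED running between $M_Z$ and $m_e$, we get
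\begin{equation}
|L-R|<1.0\times10^{-24}\quad\text{at }M_Z .
\label{pend}
\end{equation}
By eq.~(\ref{dict}) this limits the difference $\delta_{\nu e}$, in the manner of Ref.~\cite{cks21}. Taken alone, it does not limit $\delta_\nu$ or $\delta_e$ separately.

Brown et al.\ \cite{br10} used a K--$^3$He comagnetometer to measure the anomalous field $\bm\beta$ defined by $\bm b_{\rm He}=\mu_{\rm He}\bm\beta$, where $|\mu_{\rm He}|=6.71\times10^{-32}$ GeV/fT. Its equatorial components are
\[
\beta_X=(0.001\pm0.019\pm0.010)\ {\rm fT},\qquad \beta_Y=(0.032\pm0.019\pm0.010)\ {\rm fT}.
\]
In the same coordinates the solar velocity is $(-1.190,\,0.253,\,-0.165)\times10^{-3}$ \cite{he08}. Its equatorial part has length $1.22\times10^{-3}$. We use $1.1\times10^{-3}$ to allow for the orbital motion of the Earth.

The measured field along that direction is $(0.006\pm0.021)$ fT, so its magnitude is below $0.048$ fT at 95\% confidence. The instrument also responds to an electron spin coupling, which the pendulum limits to $0.005$ fT. Adding the two linearly limits the corresponding component of $\bm b_{\rm He}$ to $3.6\times10^{-33}$ GeV. Equations (\ref{he}) and (\ref{Ar}) then give
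\begin{equation}
|N(M_Z)|<\frac{3.6\times10^{-33}\ {\rm GeV}}{(0.47\ {\rm GeV})(1.1\times10^{-3})(0.047)}\simeq1.5\times10^{-28}.
\label{comag}
\end{equation}
A $^3$He--$^{129}$Xe experiment quotes a tighter neutron limit \cite{al14}. We use the K--$^3$He result because it does not involve the spin structure of xenon.

\subsection{Velocity Constraint Assuming a Common Lepton Velocity}

Suppose that $L=R=\lambda$ at $\Lambda=M_{\rm Pl}$ and that the other coefficients vanish there. Then $N(M_Z)=\lambda(N_L+N_R)$, and the spread is $|\lambda|$. Equations (\ref{numbers}) and (\ref{comag}), together with property (a), give our main result,
\begin{equation}
|\delta_\nu|,\ |\delta_e|\ \le\ |\lambda|\ <\ 2.7\times10^{-26}.
\label{main}
\end{equation}
This is about $8\times10^3$ times smaller than the KM3NeT limit on $\delta_\nu$ \cite{km25b} and $2\times10^5$ times smaller than the Crab flare limit on $\delta_e$ \cite{st14}. It covers subluminal as well as superluminal velocities. Table~\ref{tab} shows that it depends only weakly on $\Lambda$.

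\begin{table}[ht]
\centering
\small
\begin{tabular}{ccccccc}
\hline
$\Lambda$ (GeV) & $T_1$ & $T_2$ & $T_3$ & $K_0$ & $N_L+N_R\ge$ & $|\delta_\nu|,|\delta_e|<$\\
\hline
$1.22\times10^{19}$ & 0.0419 & 0.0811 & 0.130 & 0.387 & $5.6\times10^{-3}$ & $2.7\times10^{-26}$\\
$10^{10}$ & 0.0167 & 0.0433 & 0.088 & 0.529 & $2.7\times10^{-3}$ & $5.6\times10^{-26}$\\
$10^{5}$ & 0.0059 & 0.0178 & 0.047 & 0.715 & $6.4\times10^{-4}$ & $2.4\times10^{-25}$\\
\hline
\end{tabular}
\caption{Limits for a common lepton velocity set at the scale $\Lambda$, from eqs.~(\ref{NL}), (\ref{NR}) and (\ref{comag}).}
\label{tab}
\end{table}

\subsection{Velocity Constraint Assuming Independent $\delta_\nu$ and $\delta_e$}

Now let $L=\lambda_L$ and $R=\lambda_R$ be arbitrary at $M_{\rm Pl}$, with the other coefficients zero. The comagnetometer requires
\begin{equation}
\lambda_L=-\epsilon\lambda_R+\eta,\qquad|\eta|<2.1\times10^{-26}.
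\label{strip}
\end{equation}
If only the doublet containing the neutrino is modified, then $\lambda_R=0$, and both velocities are limited to $2.1\times10^{-26}$.

The ordering $\delta_\nu\ge\delta_e\ge0$ considered in Ref.~\cite{st14}, if imposed at $M_{\rm Pl}$, means $|\lambda_R|\le\lambda_L$. Since $|\epsilon|\le0.65$, we then have $\lambda_L<6\times10^{-26}$, and the spread is below $1.2\times10^{-25}$.

To drop every restriction on $\lambda_L$ and $\lambda_R$ we add the pendulum. At $M_Z$ we may write $L-R=p\lambda_L-q\lambda_R$. Equations (\ref{superL}), (\ref{subL}) and (\ref{superR}) give
\[
1\ge p\ge e^{-16T_2/3}-\tfrac{16}{3}T_1^2>0.63,\qquad
q\ge e^{-16T_1/3}-\tfrac{128}{27}T_1^2>0.79 .
\]
Inserting eq.~(\ref{strip}) into eq.~(\ref{pend}) gives
\begin{equation}
(q+p\epsilon)\,|\lambda_R|<1.03\times10^{-24}.
\end{equation}
If $\epsilon\le0$, then $q+p\epsilon\ge0.55$ and the spread is at most $|\lambda_R|+|\eta|$. If $\epsilon>0$, then $q+p\epsilon\ge0.63(1+\epsilon)$ and the spread is at most $(1+\epsilon)|\lambda_R|+|\eta|$. In both cases
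\begin{equation}
|\delta_\nu|,\ |\delta_e|\ <\ 1.9\times10^{-24}.
\label{joint}
\end{equation}
No cancellation between the neutrino and electron coefficients can evade this limit. It is about $10^2$ times stronger than the KM3NeT limit and $2\times10^3$ times stronger than the Crab limit. It also lies below the pair-emission threshold of a 220 PeV neutrino.

\subsection{Velocity Constraint Assuming a Modified Velocity of Light}

Neutrinos and electrons would also be superluminal if light were slower than all matter. To describe this, set $W=B=\lambda_V$ at $M_{\rm Pl}$, with the other coefficients zero. Equations (\ref{numbers}) and (\ref{comag}) give
\begin{equation}
|\delta_\nu|,\ |\delta_e|\ \le\ |\lambda_V|\ <\ 2.3\times10^{-27}.
\label{light}
\end{equation}
For comparison, the air-shower limits on the photon--matter velocity difference are $6\times10^{-21}$ and $3\times10^{-20}$, depending on its sign \cite{dnr}.

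\subsection{Range of Validity}

The inequalities of Section 2.3 are exact consequences of the one-loop equations. We have not computed two-loop running, finite matching terms or nuclear binding corrections. The first two are of relative order $\alpha_s/\pi$ and $1/s_Z$, and we expect a total correction of some tens of percent at most for $\Lambda=M_{\rm Pl}$. New fields below $\Lambda$ would alter the rates in eq.~(\ref{system}). A different preferred frame would change $\bm w$. A frame at rest relative to the Sun would require refitting the data with the orbital velocity, and we claim no limit for that case.

The main assumption is the boundary condition at $\Lambda$. If all SME coefficients are free, a chiral splitting of the quarks or a CPT-odd term can be chosen to cancel the induced spin signal. The threshold limits of Refs.~\cite{st14,km25b} are unaffected by such a cancellation and remain the relevant ones in that case. The tuning can, however, be quantified. Fix all the other coefficients at arbitrary values. Then $N(M_Z)$ depends linearly on the common lepton coefficient $\lambda$, with slope at least $5.6\times10^{-3}$, so the allowed values of $\lambda$ lie in an interval of half-width $2.7\times10^{-26}$. A Planck-scale lepton velocity excess as large as the KM3NeT limit therefore survives only if other sectors cancel its effect on the $^3$He spin to about one part in $10^4$.

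\end{document}
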